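\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonsingular bounce from spacetime torsion coupled to quantized Dirac fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Einstein-Cartan-Sciama-Kibble theory of gravity can replace the big bang by a bounce when its source is a set of quantized Dirac fields rather than a classical spin fluid.
We solve the semiclassical equations for a flat, homogeneous and isotropic universe, with no $R^2$ term in the action and with vacuum polarization and pair production fully included.
For massless fermions we find a necessary and sufficient condition for a bounce.
In a thermal state without a cosmological constant, it requires the axial chemical potential to exceed about $0.82$ times the temperature.
For a positive cosmological constant and a sufficiently small nonzero mass, we prove that the same condition gives smooth solutions in Hadamard states that exist for all time, have bounded curvature and torsion, and are geodesically complete.
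\end{abstract}

\maketitle

General relativity (GR) traces the expanding Universe back to a curvature singularity.
The Einstein-Cartan-Sciama-Kibble (ECSK) theory \cite{Kib,rev}, in which the spin of matter generates torsion, offers a way around it.
For a spin fluid, torsion adds to the energy density a negative term that scales as $a^{-6}$, where $a$ is the scale factor, and this term turns a contraction into an expansion \cite{fluid}.
Pop{\l}awski \cite{Pop} made this bounce the basis of a proposal for the origin of the Universe.
A spin fluid, however, is a classical model, and the bounce occurs where the curvature radius is comparable to the wavelength of the fermions.
Does the bounce survive the polarization of the fermionic vacuum?
Does it survive a fermion mass, which violates the conservation of the axial charge and causes pair production?
And is the resulting spacetime free of singularities at all times?
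In this paper we answer these questions in the semiclassical ECSK theory.

Earlier work gives partial answers.
A classical Dirac field with minimal coupling enhances the singularity \cite{Ker}, whereas nonminimal couplings \cite{MZK} or a fermion condensate \cite{TS} can produce a bounce.
Dolan \cite{Dol} observed that an axial chemical potential generates isotropic torsion with negative energy density.
We use his mechanism, which he treated without masses or vacuum polarization.
Nonsingular models driven by the conformal anomaly with torsion were found in \cite{BOS}.
Lucat and Prokopec \cite{LP} included fermion production in a Hartree-Fock approximation and obtained a bounce numerically.
Existence theorems for semiclassical cosmology are known for scalar fields without torsion \cite{PS,GS,MPS}.
To our knowledge, Theorem 2 below is the first proof of a complete torsion bounce with massive quantized fermions.

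Dirac fields couple only to the totally antisymmetric part of the torsion tensor, which is dual to an axial vector $B_k$.
We use $\hbar=c=1$, the signature $(+,-,-,-)$ and $\kappa=8\pi G$.
For $N$ fields of mass $m$, the ECSK Lagrangian is
\begin{equation}
-\frac{R+2\Lambda}{2\kappa}-\frac{4}{3\kappa}B_kB^k+\sum\bar\psi(i\gamma^k\nabla_k-m)\psi-B_kj^k,\qquad j^k=\sum\bar\psi\gamma^k\gamma^5\psi,
\label{action}
\end{equation}
where $R$ and $\nabla_k$ refer to the Christoffel symbols.
Eliminating $B_k$ gives the Hehl-Datta interaction $3\kappa j_kj^k/16$ \cite{HD}.
In the semiclassical theory, the metric and the torsion are classical and their sources are renormalized expectation values.
This is formally the leading order in $1/N$ at fixed $\kappa N$ \cite{HH}.
We put all species in the same state, measure lengths in units of $\ell$, and define
\begin{equation}
\ell^2=\frac{\kappa N}{12\pi^2},\qquad\lambda=\frac{\Lambda\ell^2}{3},\qquad\nu=\frac{11}{240}.
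\end{equation}

We consider the metric $ds^2=a^2(d\eta^2-d{\bf x}^2)$ and the torsion $B_kdx^k=\beta(\eta)d\eta$.
A prime denotes $d/d\eta$, a dot denotes $d/dt$ with $dt=a\,d\eta$, and $H=\dot a/a$.
A mode of $a^{3/2}\psi$ with momentum ${\bf k}$ and helicity $\pm$ has the Hamiltonian $(p+\beta)\sigma_3+ma\sigma_1$, where $p=\pm|{\bf k}|$ and the Pauli matrices act on chirality.
A chiral rotation with $\phi'=-2\beta$ moves the torsion into the phase of a complex mass $\Phi$.
We define
\begin{equation}
\Phi=ma\,e^{i\phi},\qquad b=\dot\phi/3,\qquad y=H+3ib,
\end{equation}
so that $b$ measures the torsion.
In a homogeneous and isotropic state, the traceless part of the density matrix of a mode is ${\bf n}\cdot\boldsymbol{\sigma}/2$, and the Pauli principle requires $|{\bf n}|\le1$.
With $w=n_1+in_2$ and $z=n_3$, the Dirac equation becomes
\begin{equation}
w'=2ipw-2i\Phi z,\qquad z'=2\,\mbox{Im}(\bar\Phi w).
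\label{mode}
\end{equation}
This equation rotates ${\bf n}$, and it describes pair production exactly.

The massless vacuum is $w=0$, $z=-s$, where $s=\mbox{sgn}\,p$.
We call a state of the massless field {\em regular} if its ${\bf n}$ differs from that of the vacuum by a rapidly decreasing function ${\bf u}(p)$.
Thermal states and Fermi seas are regular.
The two-point function of a regular state differs from that of the vacuum by a smooth function, so the state has the physical (Hadamard) short-distance form.
The Hadamard property propagates from a neighborhood of a Cauchy surface \cite{SV}, so it persists if a smooth $\Phi$ is switched on later.

The sources of gravity and torsion are the following sums over modes, with their divergent parts subtracted:
\begin{eqnarray}
W&=&\lim_{K\to\infty}\Bigl[2\int_{-K}^Kp^2w\,dp+2K^2\Phi-(\Phi''+2|\Phi|^2\Phi)\ln K\Bigr],\label{W}\\
E&=&\lim_{K\to\infty}\Bigl[2\int_{-K}^Kp^2\bigl(p(z+s)+\mbox{Re}(\bar\Phi w)\bigr)dp+K^2|\Phi|^2-\frac12(|\Phi'|^2+|\Phi|^4)\ln K\Bigr],\\
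q&=&\lim_{K\to\infty}\frac32\Bigl[\int_{-K}^Kp^2(z+s)\,dp-\mbox{Im}(\bar\Phi\Phi')\ln K\Bigr].
\end{eqnarray}
Per comoving volume, $NE/(4\pi^2)$ is the conformal energy and $Nq/(3\pi^2)$ is the axial charge.
The proof of Lemma 1 below shows that (\ref{W}) converges, uniformly on bounded time intervals.
Differentiating at finite $K$ and using (\ref{mode}) then gives the existence of the other two limits and the identities
\begin{equation}
E'=\mbox{Re}(\bar\Phi'W),\qquad q'=\frac32\mbox{Im}(\bar\Phi W).
\label{Ward}
\end{equation}

These are flat-space quantities, and returning to the curved metric adds the integrated conformal anomaly \cite{BD,SS}.
Its Gauss-Bonnet part gives the energy density $11NH^4/(960\pi^2)$.
Its mass-dependent part replaces $K$ in the subtracted logarithms by the physical cutoff $K/a$.
Together with the first two terms of (\ref{action}), the anomaly gives the following Lagrangian per comoving volume, in units of $N/(4\pi^2)$:
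\begin{equation}
L=-a'^2-\frac19a^2\phi'^2-\lambda a^4+\frac\nu3\Bigl(\frac{a'}{a}\Bigr)^4+\frac12(|\Phi'|^2-|\Phi|^4)\ln a.
\label{L}
\end{equation}
Here we have fixed the finite renormalizations in two ways.
We require the chiral rotation to remain a symmetry of the massless fields, which is possible because the axial anomaly vanishes in this background.
We also set the coefficient of $R^2$ to zero, as in \cite{PS}.
The remaining ambiguities $m^2R$, $m^2B_kB^k$ and $m^4$ only add local terms of order $m^2$, which would not affect the proofs.

The Friedman equation states that the energy of (\ref{L}) plus $E$ vanishes, and the Cartan equation follows from varying $\beta$:
\begin{eqnarray}
&&a^4(H^2-\nu H^4+b^2-\lambda)=E+\frac12(|\Phi'|^2+|\Phi|^4)\ln a,\label{Fri}\\
&&a^3b=q+\frac32\mbox{Im}(\bar\Phi\Phi')\ln a.\label{Car}
\end{eqnarray}
Varying $a$ and $\phi$, with the fermions contributing $-\mbox{Re}(\bar W\delta\Phi)$ to $\delta L$, gives the evolution equations
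\begin{equation}
\dot y=X(y)+f,\qquad Zf=S,
\label{evol}
\end{equation}
where
\begin{eqnarray}
X&=&\frac{b^2+2\lambda-2(H^2-\nu H^4)}{1-2\nu H^2}-9iHb,\\
S&=&\frac{\bar\Phi}{a^4}\Bigl[W+(\Phi''+2|\Phi|^2\Phi)\ln a+\frac{a'}{a}\Phi'\Bigr]-\frac{|\Phi'|^2-|\Phi|^4}{2a^4}.\label{S}
\end{eqnarray}
The matrix $Z$ multiplies $\mbox{Re}f$ by $2-4\nu H^2$ and $\mbox{Im}f$ by $2/9$.
Because of (\ref{Ward}), the difference of the two sides of (\ref{Fri}), and that of (\ref{Car}), is constant on solutions of (\ref{evol}).
Equations (\ref{mode}) and (\ref{Fri})--(\ref{evol}) are the semiclassical ECSK equations to which our results refer.

For $m=0$, the quantities $E$ and $q$ are constant and these equations reduce to $\dot y=X(y)$ with
\begin{equation}
b=\frac{q}{a^3},\qquad H^2-\nu H^4=V(a)\equiv\lambda+\frac{E}{a^4}-\frac{q^2}{a^6}.
\label{massless}
\end{equation}
Without the term $\nu H^4$, this equation has the form found in \cite{Pop,Dol}.
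With it, the left-hand side cannot exceed $1/(4\nu)=60/11$, a barrier that is familiar from semiclassical GR \cite{PS}.
The outcome of a contraction depends on whether torsion acts before this barrier is reached.

{\bf Theorem 1.}
{\em Let $m=0$ and $0\le\lambda<60/11$.
For a regular state with $E>0$, let $\Theta=E^3/q^4$, with $\Theta=\infty$ if $q=0$.
Then $\Theta\ge1$.
The solution that contracts from $a=\infty$ with $H^2<1/(2\nu)$ extends to a smooth, geodesically complete solution if and only if}
\begin{equation}
\lambda+\frac{4}{27}\Theta<\frac{60}{11}.
\label{crit}
\end{equation}
{\em In that case it has a single bounce, about which it is symmetric, and its curvature and torsion are bounded.}

To prove the bound on $\Theta$, we may take $q>0$.
The function $g=(z+s)/2$ lies in $[0,1]$ for $p>0$ and in $[-1,0]$ for $p<0$.
Thus $E\ge4\int_0^\infty p^3g\,dp$ and $q\le3\int_0^\infty p^2g\,dp\equiv p_F^3$.
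The product $(p-p_F)(g-1_{p<p_F})$ is nonnegative for $p>0$.
Integrating it with the weight $p^2$ gives $4\int_0^\infty p^3g\,dp\ge p_F^4$, so $E^3\ge q^4$.
Equality holds for a filled Fermi sea of one helicity.

For $q\ne0$, the function $V$ rises from $-\infty$ to its maximum $\lambda+4\Theta/27$ at $a_*^2=3q^2/(2E)$, and then decreases to $\lambda$.
Equation (\ref{massless}) gives
\begin{equation}
1-2\nu H^2=\pm\sqrt{1-4\nu V},\qquad\dot H=\frac{a\,dV/da}{2(1-2\nu H^2)},
\label{branch}
\end{equation}
and the solution starts with the upper sign.
If (\ref{crit}) holds, then $1-2\nu H^2$ has a positive lower bound.
The contraction stops at the unique, simple zero of $V$, where $\dot H>0$, and the solution retraces its path.
It exists for all $t$, with $H$, $\dot H$, $b$ and $\dot b$ bounded.
Along a geodesic with affine parameter $\tau$ and comoving momentum $k$, we have $(dt/d\tau)^2=\mbox{const}+k^2/a^2$ and $|d{\bf x}/d\tau|=k/a^2$.
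Both are bounded when $a$ has a positive lower bound, so every geodesic is complete.
The autoparallels are the same curves, since the torsion is totally antisymmetric.

If the inequality (\ref{crit}) is strictly reversed, $V$ reaches $1/(4\nu)$ in finite time with $dV/da\ne0$.
Then $\dot H$ and the curvature scalar diverge.
In the case of equality, $1-4\nu V$ has a double zero at $a_*$, and $\dot H$ is continuous there only if the sign in (\ref{branch}) changes.
Afterwards $H$ never vanishes and behaves as $-\mbox{const}\cdot a^{-3/2}$ for small $a$, so $a=0$ is reached in finite time.
This proves Theorem 1.

For $\Lambda=0$, a bounce therefore occurs exactly when $1\le\Theta<405/11$.
At the bounce $\dot H=\Theta$, so the Pauli principle forces $|R|\ge6/\ell^2$ there.
In a thermal state with comoving temperature $T$ and axial chemical potential $\mu$, the Fermi-Dirac integrals give $E=\mu^4+2\pi^2\mu^2T^2+7\pi^4T^4/15$ and $q=\mu^3+\pi^2\mu T^2$.
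Consequently,
\begin{equation}
\Theta=\frac{(x^2+2x+7/15)^3}{x^2(x+1)^4},\qquad x=\frac{\mu^2}{\pi^2T^2}.
\end{equation}
The logarithmic derivative of this function has the sign of $-(x^2+2x/5+7/15)$, so $\Theta$ decreases from $\infty$ to 1.
It equals $405/11$ at $x\approx0.0685$, which gives the threshold $|\mu|/T\approx0.82$.
Without vacuum polarization, any $\mu\ne0$ would suffice.

A mass changes the nature of the problem.
The source $S$ now depends on the whole history of the geometry.
It also contains an unbounded operator acting on $\Phi''$, which is of the highest order in (\ref{evol}), so a small mass is a singular perturbation.
Moreover, $\Phi$ grows without bound as the Universe expands.
Our main result is that the bounce nevertheless persists globally.

{\bf Theorem 2.}
{\em Let $\lambda>0$, let a regular massless state with $E>0$ satisfy (\ref{crit}), and let $y_0(t)$ be the corresponding solution from Theorem 1.
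There are $m_0,C>0$ such that, for every $0<m\le m_0$, the semiclassical ECSK equations have a smooth solution defined for all $t\in\mathbb{R}$, with the fermions in a Hadamard state and}
\begin{equation}
|y-y_0|+|\dot y-\dot y_0|\le Cm\quad\mbox{for all }t.
\label{close}
\end{equation}
{\em At one time in the contracting phase, ${\bf n}(p)$ differs from that of the massless state by at most $Cm$, uniformly in $p$.
The solution has exactly one bounce, has bounded curvature and torsion, and is geodesically complete.}

The proof has three parts.
We first isolate the unbounded part of $W$, then solve an auxiliary problem for all later times, and finally impose the constraints and extend the solution to the past.
Below, $C$ denotes constants independent of $m$.

Suppose that $\Phi=0$ for $\eta\le0$, that the state is regular there, and let $D=\int p^2|{\bf u}|\,dp$.
For $A>0$ we define
\begin{eqnarray}
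&&{\cal L}_Ag(\eta)=\int_0^{1/A}\bigl(g(\eta)-g(\eta-\tau)\bigr)\frac{d\tau}{\tau},\\
&&\|\Phi\|_A=A^{-1/2}\|\Phi\|_2+A^{-1}\|\Phi'\|_1+A^{-2}\|\Phi''\|_1+A^{-5/2}\|\Phi''\|_2,
\end{eqnarray}
where the $L^1$ and $L^2$ norms are taken over the times up to $\eta$.

{\bf Lemma 1.}
{\em There is a universal $\varepsilon_0>0$ such that, for smooth $\Phi$ with $\|\Phi\|_A<\varepsilon_0$,}
\begin{equation}
W=-{\cal L}_A\Phi''+\Phi''\ln\frac{2e^{\gamma_E}}{A}-2|\Phi|^2\Phi\ln A+{\cal R}_A,\qquad|{\cal R}_A|\le CA^3+2D,
\label{split}
\end{equation}
{\em where $\gamma_E$ is Euler's constant.
On a bounded time interval, ${\cal R}_A$ extends to a retarded, real-analytic map from the set $\|\Phi\|_A<\varepsilon_0$ in the Sobolev space $H^2$ to $L^\infty$, with bounded derivatives on $\|\Phi\|_A\le\varepsilon_0/2$.}

Since (\ref{mode}) is a rotation, ${\bf u}$ contributes at most $2D$ to $W$.
It remains to treat the solution that starts in the vacuum.
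We rescale $\eta$, $p$ and $\Phi$ so that $A=1$, and write $\varepsilon=\|\Phi\|_1$ for the norm $\|\Phi\|_A$ at $A=1$.
Then $|\Phi|,|\Phi'|\le\varepsilon$.
The retarded integral $I[g]=\int_{-\infty}^\eta e^{2ip(\eta-\tau)}g(\tau)d\tau$ satisfies
\begin{equation}
I[g]=\frac{i}{2p}\bigl(g-I[g']\bigr),\qquad\int_{|p|>1}|I[g]|\frac{dp}{|p|}\le\sqrt{2\pi}\,\|g\|_2.
\label{I}
\end{equation}
The inequality follows from the Cauchy-Schwarz inequality and Plancherel's theorem.
With $\zeta=z+s$, equation (\ref{mode}) gives $w=w_1+v$, where
\begin{eqnarray}
w_1&=&2isI[\Phi]=-\frac{\Phi}{|p|}+\frac{i\Phi'}{2p|p|}+r,\qquad r=-\frac{iI[\Phi'']}{2p|p|},\label{lin}\\
v&=&-2iI[\Phi\zeta]=\frac1p\Bigl(\Phi\zeta-I\bigl[\Phi'\zeta+2\Phi\,\mbox{Im}(\bar\Phi w)\bigr]\Bigr).\label{v}
\end{eqnarray}

Let $|p|\ge1$.
As long as $|v|\le\varepsilon/p^2$, we have $|w+\Phi/|p||\le2\varepsilon/p^2$ and $|w|\le3\varepsilon/|p|<1$.
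Since $|{\bf n}|=1$, it follows that $\zeta=s(1-\sqrt{1-|w|^2})$ and $|\zeta|\le9\varepsilon^2/p^2$.
The term $-\Phi/|p|$ drops out of $\mbox{Im}(\bar\Phi w)$, so (\ref{v}) gives $|v|\le C\varepsilon^3/|p|^3$.
For small $\varepsilon_0$ this improves the assumed bound, which therefore holds throughout by continuity.
Consequently,
\begin{equation}
\zeta=\frac{s|\Phi|^2}{2p^2}+O\Bigl(\frac{\varepsilon^2}{|p|^3}\Bigr),\qquad
2\,\mbox{Im}(\bar\Phi w)=\frac{\mbox{Re}(\bar\Phi\Phi')}{p|p|}+2\,\mbox{Im}(\bar\Phi r)+O\Bigl(\frac{|\Phi|\varepsilon^3}{|p|^3}\Bigr).
\end{equation}
Substituting these relations into (\ref{v}) yields
\begin{equation}
v-\frac{|\Phi|^2\Phi}{2|p|^3}=-\frac{I[(|\Phi|^2\Phi)']}{2|p|^3}-\frac2pI\bigl[\Phi\,\mbox{Im}(\bar\Phi r)\bigr]+O\Bigl(\frac{\varepsilon^3}{p^4}\Bigr).
\end{equation}
We apply the inequality in (\ref{I}) to the first term directly, and to $r$ under the time integral in the second.
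The result is
\begin{equation}
\int_{|p|>1}p^2\Bigl|v-\frac{|\Phi|^2\Phi}{2|p|^3}\Bigr|dp\le C\varepsilon^3.
\label{nonlin}
\end{equation}
By the same argument, the part of this integral with $|p|>K$ is $O(K^{-1/2})$.
For $|p|<1$ we use only $|w|\le1$ and $|w_1|\le2\varepsilon/|p|$.
Restoring $A$, the contribution of $v$ to the integral in (\ref{W}) is $2|\Phi|^2\Phi\ln(K/A)+O(A^3)$.

In (\ref{lin}), the first term cancels $2K^2\Phi$ in (\ref{W}) and the second is odd in $p$.
The third gives
\begin{eqnarray}
2\int_{-K}^Kp^2r\,dp&=&\int_0^\infty\Phi''(\eta-\tau)\frac{1-\cos2K\tau}{\tau}d\tau\nonumber\\
&=&\Phi''\ln\frac{2e^{\gamma_E}K}{A}-{\cal L}_A\Phi''+\int_{1/A}^\infty\Phi''(\eta-\tau)\frac{d\tau}{\tau}+o(1).
\end{eqnarray}
The last integral is at most $\varepsilon_0A^3$, which proves (\ref{split}).

The estimates of ${\cal R}_A$ used only the norm $\|\Phi\|_A$.
To obtain analyticity, we regard $\bar\Phi$ and $\bar w$ as variables independent of $\Phi$ and $w$.
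The quantity $w\bar w+z^2$ is still conserved, so the estimates for $|p|\ge A$ are unchanged apart from constants.
For the low modes and for ${\bf u}$, Gronwall's inequality bounds the evolution by $\exp C\int(|\Phi|+|\bar\Phi|)d\eta$, uniformly in $p$.
Thus ${\cal R}_A$ is a uniform limit of bounded holomorphic maps, and Cauchy's estimates bound its derivatives.
This proves Lemma 1.

Hadamard initial data cannot be given independently of the unknown geometry.
We therefore switch on the mass and its backreaction gradually, and later discard that stage, adapting the tow-in construction of \cite{GS}.
Let $(a_0,y_0)$ be the massless solution, with the coordinates scaled so that $\min a_0=2$.
We put $\eta=0$ at any moment and choose $\delta>0$ so that this solution exists on $[-\delta,7\delta]$.
Let smooth functions $\chi_1$ and $\chi_2$ rise from 0 to 1 on $[0,\delta]$ and $[\delta,2\delta]$, respectively.
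The auxiliary problem consists of (\ref{mode}) and
\begin{equation}
\Phi=m\chi_1ae^{i\phi},\qquad\dot y=X(y)+f,\qquad Zf=\chi_2S-(1-\chi_2)m^2{\cal L}_1f+F,
\label{aux}
\end{equation}
with $f=0$ and a regular state for $\eta\le0$.
Here $F$ is a given smooth function supported in $[\delta,2\delta]$, which will be needed for the extension to the past.
For $\eta\ge2\delta$, (\ref{aux}) coincides with (\ref{evol}).

{\bf Lemma 2.}
{\em Let $D\le D_0$, and let $\alpha=m+\sup|F|+|a(0)-a_0(0)|+|y(0)-y_0(0)|$ be sufficiently small, depending on $D_0$.
Then (\ref{aux}) has a unique solution.
It is smooth, exists for all later cosmic times, and satisfies $a\ge1$ and $|y-y_0|+|f|\le C\alpha$.
On bounded intervals it depends continuously on $y(0)$.
If $F=0$ and ${\bf u}$ is fixed, then $|f'|\le C$ on $[0,6\delta]$.}

We take $f$ as the unknown.
It determines $y$, $a$ and $\phi$ through ordinary differential equations, and
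\begin{equation}
\Phi''=Pf+U,\qquad P=m\chi_1a^3e^{i\phi},\qquad U=mae^{i\phi}\bigl(\chi_1''+2\chi_1'ay+\chi_1a^2(y^2+Hy+X)\bigr).
\end{equation}
Therefore
\begin{equation}
{\cal L}_A\Phi''=P{\cal L}_Af+\int_0^{1/A}\bigl(P(\eta)-P(\eta-\tau)\bigr)f(\eta-\tau)\frac{d\tau}{\tau}+{\cal L}_AU.
\label{comm}
\end{equation}
Where $\chi_1=1$ we have $\bar\Phi P=m^2a^4$, so the unbounded part of $S$ is $-m^2{\cal L}_Af$.
The last two terms of (\ref{comm}) are smooth maps of $f\in L^2$ into $L^\infty$, because $P$ is Lipschitz and $U\in H^1$.

For the local theory we work on a bounded interval on which $H^2<1/(2\nu)$.
We take $A$ so large that $A\ge\max(1,2e^{\gamma_E}a)$ and $\|\Phi\|_A\le\varepsilon_0/4$.
By (\ref{split}), (\ref{comm}) and the identity ${\cal L}_1f={\cal L}_Af+f\ln A-\int_{1/A}^1f(\eta-\tau)d\tau/\tau$, the last equation in (\ref{aux}) becomes
\begin{equation}
(\tilde Z+m^2{\cal L}_A)f={\cal N}[f],\qquad\tilde Z=Z+m^2\bigl(\ln A-\chi_2\ln(2e^{\gamma_E}a)\bigr).
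\end{equation}
Both $\tilde Z$ and ${\cal N}$ are smooth, retarded maps of $f\in L^2$ into $L^\infty$.
The two entries of $\tilde Z$ lie in some interval $[c_0,c_1]$ with $c_0>0$.

Inverting a logarithmic operator is also the key step in the scalar problem \cite{MPS}.
Here its sign gives a bound that is uniform in $m$.
The Laplace symbol of ${\cal L}_A$ is $\int_0^{1/A}(1-e^{-\omega\tau})d\tau/\tau$, which is a Bernstein function of $\omega$.
The reciprocal of a positive Bernstein function is completely monotone, and hence is the Laplace transform of a positive measure \cite{SSV}.
Evaluating the symbol at $\omega=0$, we find that $(c_1+m^2{\cal L}_A)^{-1}$ is a retarded convolution with a positive measure of mass $1/c_1$.
Our equation is thus equivalent to
\begin{equation}
f={\cal T}[f]\equiv(c_1+m^2{\cal L}_A)^{-1}\bigl((c_1-\tilde Z)f+{\cal N}[f]\bigr).
\end{equation}

Given a bounded solution up to some time, we extend it over an interval of length $\tau$.
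We use the supremum norm of the two real components of $f$.
On a ball of radius $\rho$ with $\rho\sqrt\tau\le1$ and $\tau$ small, we have $|{\cal N}|\le C$, and $\rho$ can be chosen larger than both $C/c_0$ and the norm of the past solution.
Then ${\cal T}$ maps this ball into itself, with Lipschitz constant $1-c_0/c_1+C(\rho)\sqrt\tau$.
For small $\tau$ it is a contraction.
Hence there is a unique solution, and it continues as long as $f$, $a$, $1/a$ and $(1-2\nu H^2)^{-1}$ stay bounded.

On the whole bounded interval, in the norm $\sup e^{-k\eta}|f|$, the derivative of ${\cal T}$ at the solution has norm at most $1-c_0/c_1+Ck^{-1/2}$.
This is less than 1 for large $k$, so the implicit function theorem gives smooth dependence on the data.
Smoothness in time follows by the parameter trick of \cite{Ang}.
For $|h|<\delta$, the translate $f(\eta+h)$ solves the problem that starts at $\eta=-\delta$ with translated data.
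These data are smooth in $h$, since the translation multiplies $u_1+iu_2$ by $e^{2iph}$ and ${\bf u}$ decreases rapidly.
Thus $h\mapsto f(\cdot+h)$ is smooth with values in $L^\infty$, and so $f$ is smooth.
On a fixed interval with $F=0$, all constants in this argument are uniform in $m$, which bounds $f'$.

It remains to obtain a global estimate.
As $t\to\infty$, $y_0$ tends to the de Sitter point $b=0$, $H=H_\Lambda>0$, where $H_\Lambda^2-\nu H_\Lambda^4=\lambda$.
The linearization of $X$ there has the eigenvalues $-4H_\Lambda$ and $-3H_\Lambda$.
We apply Gronwall's inequality on a fixed initial interval and a quadratic Lyapunov function afterwards.
This gives a small $d>0$ such that, as long as $|f|\le d$,
\begin{equation}
|y-y_0|\le C(\alpha+\sup|f|),\qquad a\ge1,\qquad Z\ge1/C,
\label{stab}
\end{equation}
and $H\ge H_\Lambda/2$ after a fixed time.

At any time we now choose $A$ to be the maximum of $a$ up to that time.
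Exponential expansion gives $A\le Ca$ and $\int a^k\,d\eta\le CA^{k-1}$ for $2\le k\le6$.
Since $|\Phi^{(j)}|\le Cma^{j+1}$ for $j\le2$, it follows that $\|\Phi\|_A\le Cm$.
Lemma 1 therefore applies with this $A$ at all times.
Since $|P'|+|U'|\le Cma^4$, the last two terms of (\ref{comm}) are $O(mA^3)$.
The logarithms in (\ref{S}) and (\ref{split}) combine into $\ln(a/A)$, which is bounded.
Using $|\Phi|/a^4=m/a^3$, we obtain the time-independent estimate
\begin{equation}
|S+m^2{\cal L}_Af|\le Cm\qquad(\eta\ge\delta).
\label{key}
\end{equation}

Let $f_j$ be the real or imaginary part of $f$, and consider a time at which $|f_j|$ is at least as large as at all earlier times.
At that time $f_j{\cal L}_Af_j\ge0$ and $f_j{\cal L}_1f_j\ge0$, directly from the definition of these operators.
Multiplying the corresponding component of (\ref{aux}) by $f_j$ and using (\ref{key}) gives $|f_j|\le C(m+\sup|F|)$.
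For small $\alpha$, the assumption $|f|\le d$ is thus strictly improved and holds throughout.
Since $H$ is bounded, $a$ is finite at every finite $t$, and the solution continues for all later $t$.
This proves Lemma 2.

We can now prove Theorem 2.
We place $[-\delta,7\delta]$ in the contracting phase and apply Lemma 2 with the given massless state, $F=0$, $a(0)=a_0(0)$ and $y(0)=y_0(0)+\xi$.
On $[0,2\delta]$, the bounds on $f$ and $f'$ together with (\ref{split}) give $|W|\le C$.
By (\ref{Ward}), $E$ and $q$ change there by $O(m)$.
The left-hand sides of (\ref{Fri}) and (\ref{Car}) are conserved by $\dot y=X(y)$, so they also change by $O(m)$.
The defects of the two constraints at $\eta=2\delta$ therefore form a continuous function $\Delta(\xi)=\Delta_0(\xi)+O(m)$, where $\Delta_0$ is their massless value at $\eta=0$.

We have $\Delta_0(0)=0$.
The Jacobian of $\Delta_0$ with respect to $(H,b)$ is $2a^7H(1-2\nu H^2)\ne0$.
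Hence $\Delta_0^{-1}\circ(\Delta_0-\Delta)$ maps a disk of radius $Cm$ into itself, and Brouwer's theorem gives a zero $\xi=O(m)$ of $\Delta$.
With this $\xi$, all the semiclassical equations hold for $\eta\ge2\delta$.
The state is Hadamard because $\Phi$ is smooth.
At $\eta=2\delta$, ${\bf n}$ differs from its massless value by at most $2\int|\Phi|\,d\eta\le Cm$.

To extend this solution to the past, we use the invariance of the semiclassical equations under
\begin{equation}
\eta\to6\delta-\eta,\qquad(\Phi,w,z,y,f)\to(\bar\Phi,\bar w,z,-\bar y,\bar f).
\end{equation}
The reflected solution on $[2\delta,4\delta]$ is close to the reflection of $y_0$, which is again a solution from Theorem 1.
We give it an artificial past for $\eta\le2\delta$.
There we take $f$ to be $\chi_2$ times the reflected $f$, set $\Phi=m\chi_1ae^{i\phi}$, and integrate $\dot y=X+f$ and (\ref{mode}) backward.
The result is smooth, with $|f|\le Cm$ and $|f'|\le C$, and its values of $a$ and $y$ at $\eta=0$ are within $Cm$ of those of the reflected massless solution.

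We must check that the state obtained in this way at $\eta\le0$ is regular, with $D$ bounded uniformly in $m$.
Up to the reflection, it arises from the original massless state by evolution through a smooth, compactly supported $\Phi$ with $\|\Phi'''\|_2\le C$.
The length of the original ${\bf u}(p)$ is preserved by this evolution.
For the vacuum part, iterating (\ref{lin}) and (\ref{v}) gives an expansion in powers of $1/p$ whose coefficients are polynomials in $\Phi$, $\bar\Phi$ and their derivatives.
Its truncations solve (\ref{mode}) to any desired order in $1/p$, and a rotation does not amplify the error.
The vacuum thus returns to itself up to a rapidly decreasing function.
Moreover, after $\Phi$ has vanished, $|r|=|I[\Phi''']|/(4|p|^3)$ and $|\zeta|\le|w|$ for $|p|\ge A$.
The bounds (\ref{I}) and (\ref{nonlin}), together with $|{\bf n}|\le1$ for $|p|<A$, then give $D\le C$.

We now define $F$ for $\eta\le4\delta$ so that this history satisfies (\ref{aux}), and set $F=0$ afterwards.
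This function is smooth.
It vanishes for $\eta\le\delta$, where $f=\chi_2=0$, and on $[2\delta,4\delta]$, where (\ref{evol}) holds.
By (\ref{key}) and the bound on $f'$, it is $O(m)$.
Lemma 2 gives a global solution, which by uniqueness continues the history.
Reflecting it back, we obtain a solution of (\ref{evol}) for all earlier times that agrees with the first solution on $[2\delta,4\delta]$.

The union of the two is a smooth solution for all $t\in\mathbb{R}$.
The constraints and the Hadamard property propagate from the overlap, and (\ref{close}) follows from Lemma 2.
The function $H_0$ has a single zero, at which $\dot H_0>0$, and it is bounded away from zero outside a neighborhood of that point.
By (\ref{close}), the same is true of $H$.
The quantities $H$, $\dot H$, $b$ and $\dot b$ are bounded and $a\ge1$, so geodesic completeness follows as in Theorem 1.
This completes the proof.

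The assumption $\lambda>0$ was used only to control infinite times.
On any prescribed bounded interval around the bounce, the same proof applies for $\lambda=0$, and its constants are uniform as $\lambda\to0$.
On such an interval, (\ref{Fri}) and (\ref{close}) also show that $E$ changes only by $O(m)$.
In these solutions, the production of light fermions is therefore a small effect, and it does not supply the large increase of mass envisaged in \cite{Pop}.

We end by noting the limits of these results.
They concern homogeneous and isotropic spacetimes, so they do not establish stability against inhomogeneities or the formation of a universe in a black hole.
They omit the $1/N$ corrections, which include the spin fluctuations that the spin-fluid average is meant to represent, and the threshold (\ref{crit}) assumes a vanishing $R^2$ coupling.
The mass bound $m_0$ of the global theorem depends on $\Lambda$, and we do not claim that it covers the observed masses at the observed $\Lambda$.
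Within this setting, the minimal ECSK coupling gives a complete, nonsingular universe for a sufficiently large helicity imbalance, with the vacuum polarization and pair production of the fermions treated exactly.

\end{document}
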